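\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
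\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\DHR}{\mathrm{DHR}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVect}{\mathrm{sVec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{Chiral abstract spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite-dimensionality of the local observables is no obstruction to chirality in one dimension.
Every unitary modular tensor category, possibly stacked with one transparent fermion, is the DHR category of a translation invariant, locally generated, Haag dual abstract spin chain.
The fermion is not needed for a large subgroup of the Witt group, which contains the Fibonacci, Ising, and all pointed categories.
Some of the chiral examples are subalgebras of an ordinary chain of qudits.
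Along the way we compute the DHR category of the chains defined by rigid C$^*$-tensor categories with infinitely many simple objects.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The observables of a quantum chain that respect a symmetry, or that live on the edge of a topologically ordered medium~\cite{JNPW}, form a net of finite-dimensional C$^*$-algebras over $\bZ$.
Such a net $A_\bullet$ is called an \emph{abstract spin chain}.
Jones~\cite{Jon} attached to it a braided C$^*$-tensor category $\DHR(A_\bullet)$, the lattice counterpart of the category of superselection sectors of a conformal net.

For a completely rational conformal net this category is modular~\cite{KLM}, and it is often \emph{chiral}, by which we mean that its class in the Witt group~\cite{DMNO} is nontrivial.
On the lattice, all the modular examples known to us are Drinfeld centers.
The chain built from a fusion category $\cC$ has DHR category $\cZ(\cC)$~\cite{Jon}.
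Hataishi, Jaklitsch, Jones, and Yamashita~\cite{HJJY} asked when $\DHR(A_\bullet)$ is fusion, when it is modular, and when it is Witt trivial.
They proved that it is a Drinfeld center under three hypotheses beyond the usual regularity conditions: rationality, local alignment, and generation by charge transporters.
Later work treats this conclusion as the expected behavior~\cite{EJ,JY}, and it agrees with the belief that finitely many degrees of freedom per site cannot carry a chiral theory in one dimension.
Two questions remain.
\begin{enumerate}
\item Do finite-dimensionality, Haag duality, and local generation force a modular DHR category to be Witt trivial?
\item If they do not, which modular categories occur?
\end{enumerate}
We answer the first question in the negative, and the second up to a transparent fermion.

Let us call a chain \emph{regular} if it has algebraic Haag duality, the covering property, and half-line algebras with trivial center (Conditions~\ref{cond:Haag}--\ref{cond:center}).
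A \emph{fermion} is an invertible object of twist $-1$.

\begin{theorem}\label{thm:main}
Let $\cB$ be a unitary modular tensor category.
There is a translation invariant regular abstract spin chain $A_\bullet$, generated by its algebras on three consecutive sites, such that $\DHR(A_\bullet)$ is unitarily braided equivalent to $\cB$ or to $\cB \boxtimes \sVect$.
One can arrange $\DHR(A_\bullet) \simeq \cB$ whenever the Witt class of $\cB$ lies in the subgroup generated by the following unitary modular categories:
\begin{enumerate}
\item those in which no fermion braids trivially with all invertible objects;
\item the squares $\cB_1 \boxtimes \cB_1$, with $\cB_1$ arbitrary;
\item the Ising categories.
\end{enumerate}
\end{theorem}

The first family contains every pointed modular category and every modular category without fermions.
In particular there is a regular chain whose DHR category is the Fibonacci category.
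There is also one inside an ordinary chain of qudits whose DHR category is that of $SU(3)$ at level one (Corollary~\ref{cor:qudit}).

Let us describe the mechanism.
A connected \'etale algebra in a modular category describes a condensate, which confines the anyons that braid nontrivially with it~\cite{BS}.
A single condensation does not change the Witt class.
We show that a spin chain can impose the confinement rules of several mutually incompatible condensates at once.

\begin{theorem}\label{thm:centralizer}
Let $\cF_0$ be a unitary fusion category, and let $Q_1, \dots, Q_k$ be connected \'etale algebras in $\cZ(\cF_0)$.
There is a translation invariant regular abstract spin chain, generated by its algebras on three consecutive sites, whose DHR category is the centralizer of $Q_1, \dots, Q_k$ in $\cZ(\cF_0)$.
\end{theorem}

To see how chirality arises, consider $\cB \boxtimes \cB^\rev \boxtimes \cB \boxtimes \cB^\rev$, which is a Drinfeld center.
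The third factor can be condensed against the second or against the fourth.
If $\cB$ has no nontrivial invertible objects, only the first factor survives both tests.

Theorem~\ref{thm:centralizer} is proved in two steps.
We first consider the chain $A_I = \End(X^{\otimes |I|})$ for a generator $X$ of an arbitrary rigid C$^*$-tensor category $\cC$, where $X$ contains the unit.
Its DHR category turns out to be an explicit full subcategory of $\cZ(\cC)$ (Theorem~\ref{thm:bounded-center}).
This extends the theorem of Jones for fusion categories, and completes the necessary condition on supports found in~\cite[Section~6.5]{HJJY}.
We then enlarge $\cF_0$ by new strands, which we call \emph{filters}.
The filter for $Q_c$ can be crossed by an anyon exactly when the anyon braids trivially with $Q_c$.
The enlarged category is an amalgamated free product, and our treatment of it borrows the noncrossing partition arguments used for free products by Bisch and Jones~\cite{BJ}.
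A different way of hosting chiral anyons in subalgebras of spin systems, in two dimensions, is due to Haah~\cite{Haa}.

Two things are left open.
We do not know whether the extra fermion can always be removed.
Moreover, the quasi-local algebras of our examples are not simple, as is also the case for chains with a $U(1)$ or $SU(2)$ symmetry, and we do not know whether a simple one can be chiral.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes conventions.
In Section~\ref{sec:categorical} we compute the DHR category of a chain defined by a tensor category.
Section~\ref{sec:filters} constructs the categories with filters.
In Section~\ref{sec:realization} we deduce the two theorems above and give examples.

\section{Abstract spin chains}\label{sec:prelim}

We follow the conventions of~\cite{Jon,HJJY}.
Intervals are finite intervals of $\bZ$, and $|I|$ is the number of points of $I$.

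\begin{definition}
An \emph{abstract spin chain} $A_\bullet$ consists of finite-dimensional C$^*$-algebras $A_I$ indexed by the intervals, with compatible unital inclusions $A_I \subset A_J$ for $I \subset J$, such that the algebras of disjoint intervals commute.
Its \emph{quasi-local algebra} is the inductive limit $A$.
For $F \subset \bZ$, the C$^*$-subalgebra generated by the $A_I$ with $I \subset F$ is denoted by $A_F$.
\end{definition}

The chain is \emph{translation invariant} if an automorphism of $A$ maps each $A_I$ onto $A_{I+1}$.
It is \emph{regular} if it satisfies the next three conditions.

\begin{condition}[Algebraic Haag duality]\label{cond:Haag}
For every nonempty interval $I$ we have $A_{I^c}' \cap A = A_I$.
\end{condition}

\begin{condition}[Covering property]\label{cond:covering}
For some $L$, we have $A_{I \cup J} = A_I \vee A_J$ whenever $|I \cap J| \ge L$.
\end{condition}

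\begin{condition}\label{cond:center}
The algebras $A_{(-\infty,a]}$ and $A_{[a,\infty)}$ have trivial center for all $a$.
\end{condition}

If every $A_I$ is generated by the algebras of its subintervals with at most three points, Condition~\ref{cond:covering} holds with $L = 2$.

\subsection{DHR bimodules}

Let $E$ be a correspondence over $A$.
A vector of $E$ is \emph{localized} in $I$ if it commutes with $A_{I^c}$, and we write $E_I$ for the space of these vectors.
A finite family $(\xi_i)_i$ is a \emph{projective basis} if $\xi = \sum_i \xi_i \langle \xi_i | \xi \rangle$ for all $\xi \in E$.
A dualizable correspondence is a \emph{DHR bimodule} if, for some $r$, it has a projective basis localized in $I$ whenever $|I| \ge r$.
The DHR bimodules form a C$^*$-tensor category under $\boxtimes_A$.
Under Condition~\ref{cond:Haag} it has a braiding, determined by $\xi \boxtimes \eta \mapsto \eta \boxtimes \xi$ on basis vectors with $\xi$ localized far to the left of $\eta$~\cite[Theorem~B]{Jon}.

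\begin{lemma}\label{lem:local}
Assume Condition~\ref{cond:Haag}, and let $E$ have a projective basis $(\xi_i)_i$ localized in $I$.
Then $E_I = \sum_i \xi_i A_I$ is a finite-dimensional correspondence over $A_I$.
For $J \supset I$, multiplication is a unitary $E_I \otimes_{A_I} A_J \to E_J$, and the union of the $E_J$ is dense in $E$.
\end{lemma}

\begin{proof}
The space $E_I$ is an $A_I$-bimodule by locality.
The inner product of two of its vectors commutes with $A_{I^c}$, and so belongs to $A_I$.
Expanding in the basis gives $E_I = \sum_i \xi_i A_I$.
The same basis is localized in $J$, so $E_J = \sum_i \xi_i A_J$, and the other claims follow.
\end{proof}

\subsection{\'Etale algebras}\label{sec:etale}

Let $\cZ$ be a nondegenerate braided fusion category.
An object \emph{centralizes} another if their monodromy is the identity.
For a connected \'etale algebra $Q$ in $\cZ$, we write $\cZ_Q$ for the fusion category of right $Q$-modules and $\cZ_Q^0$ for the subcategory of local modules.
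The algebra is \emph{Lagrangian} if $\cZ_Q^0 \simeq \Vect$.
We use the following results of~\cite[Sections~3--5]{DMNO}.
\begin{enumerate}
\item[(E1)] The category $\cZ_Q^0$ is nondegenerate and Witt equivalent to $\cZ$.
Its connected \'etale algebras are the connected \'etale algebras of $\cZ$ that extend $Q$, and the two categories of local modules agree.
\item[(E2)] The category $\cZ$ is Witt trivial if and only if it has a Lagrangian algebra $L$, and then $\cZ \simeq \cZ(\cZ_L)$.
\item[(E3)] For each Lagrangian algebra $L$ of $\cZ = \cZ(\cF_0)$, there is an indecomposable $\cF_0$-module category whose dual category is equivalent to $\cZ_L$, in such a way that the canonical functor from $\cZ$ becomes $z \mapsto z \otimes L$.
\end{enumerate}

Unitarity causes no difficulty here.
Separable algebras in a unitary fusion category are isomorphic to Q-systems~\cite{GYZ}, so the module categories above are unitary if the original category is.
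Half-braidings on a unitary fusion category are unitary~\cite{Gal}, and a tensor equivalence of unitary fusion categories is monoidally isomorphic to a unitary one~\cite{Reu}.

\section{Abstract spin chains from C\texorpdfstring{$^*$}{*}-tensor categories}\label{sec:categorical}

Let $\cC$ be a strict rigid C$^*$-tensor category with simple unit, closed under finite direct sums and subobjects.
We fix an object $X \not\simeq 1$ and an isometry $\iota \colon 1 \to X$, and assume that every simple object occurs in some tensor power of $X$.
Put
\[
X_I = X^{\otimes |I|}, \qquad A_I = \End(X_I),
\]
with inclusions given by tensoring with identity morphisms.
This is a translation invariant abstract spin chain, which we denote by $A(\cC,X)$.

Let $\cC_n$ be the full subcategory of objects whose simple summands all occur in $X^{\otimes n}$.
These subcategories increase with $n$.
Note that every object of $\cC$ embeds in $X^{\otimes k}$ for large $k$.
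Indeed, if we write $X = 1 \oplus X'$, every simple object occurs in $X'^{\otimes j}$ for some $j \ge 1$, and $X^{\otimes k}$ contains $\binom{k}{j}$ copies of $X'^{\otimes j}$.

\subsection{Algebraic Haag duality}

The normalized standard traces define a trace $\tau$ on $A$.
It is faithful, since its null space is a closed ideal that meets each $A_I$ trivially.
The normalized partial traces define commuting $\tau$-preserving conditional expectations $P_{\ge a}$ onto $A_{[a,\infty)}$ and $P_{\le b}$ onto $A_{(-\infty,b]}$.
Their product has range $A_{[a,b]}$ for $a \le b$, and is equal to $\tau$ for $a = b+1$.

The next statement is a variant of~\cite[Sections~6.1 and~6.2]{HJJY}, which in turn builds on~\cite{LR}.
The isometry $\iota$ allows a short direct proof.

\begin{proposition}\label{prop:Haag}
The chain $A(\cC,X)$ satisfies Conditions~\ref{cond:Haag} and~\ref{cond:center}.
\end{proposition}

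\begin{proof}
It is enough to show that an element $x \in A$ commuting with $A_{(-\infty,0]}$ is fixed by $P_{\ge 1}$.
Both conditions follow from this statement, its translates, and their mirror images.

Given $\varepsilon > 0$, choose $x' \in A_{[-n+1,m]}$ with $\|x - x'\| < \varepsilon$, and put $Y = X^{\otimes n}$.
Take a standard solution $R \colon 1 \to \bar{Y} \otimes Y$ of the conjugate equations and an isometry $v \colon \bar{Y} \to X^{\otimes k}$.
We then have two isometries
\[
\rho = d(Y)^{-1/2} (v \otimes \id_Y) R, \qquad \rho_0 = \iota^{\otimes (k+n)}
\]
from $1$ to $X_{[-k-n+1,0]}$.
The element $u = \rho \rho_0^*$ belongs to $A_{(-\infty,0]}$, so $\|[x',u]\| \le 2 \varepsilon$.
With $y = (\rho_0^* \otimes \id) x' (\rho_0 \otimes \id) \in A_{[1,m]}$, we have
\[
[x',u] (\rho_0 \otimes \id) = (x' - y)(\rho \otimes \id).
\]
On $A_{[-n+1,m]}$, compression by $\rho \otimes \id$ is the partial trace $P_{\ge 1}$.
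Hence $\|P_{\ge 1}((x'-y)^*(x'-y))\| \le 4 \varepsilon^2$, and in the $2$-norm of $\tau$ we get
\[
\|x - P_{\ge 1}(x)\|_2 \le \|x - y\|_2 \le 3 \varepsilon.
\]
As $\tau$ is faithful, $x = P_{\ge 1}(x)$.
\end{proof}

\subsection{Bimodules from the Drinfeld center}

The objects of $\cZ(\cC)$ are objects $z$ of $\cC$ with a unitary half-braiding $\sigma_y \colon z \otimes y \to y \otimes z$.

\begin{definition}
An object $z$ of $\cZ(\cC)$ is \emph{bounded} if $z \otimes \cC_n \subset \cC_n$ for some $n \ge 1$.
We write $\cZ_b(\cC)$ for the full subcategory of bounded objects.
\end{definition}

If the inclusion holds for $n$, it holds for all larger integers.
Thus $\cZ_b(\cC)$ is closed under tensor products, direct sums, and subobjects.
It is also closed under duality.
To see this, let $S$ be the finite set of simple classes of $\cC_n$.
For $t \in S$ we have
\[
\sum_{y \in S} d(y) \dim \Hom(y, \bar{z} \otimes t) \le d(z) d(t),
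\]
with equality exactly when $\bar{z} \otimes t \in \cC_n$.
Multiply by $d(t)$ and sum over $t \in S$.
By Frobenius reciprocity and boundedness both sides become $d(z) \sum_{y \in S} d(y)^2$, so equality holds for every $t$.

Let us recall the construction of bimodules from~\cite{Jon}.
For bounded $z$, the space $\Hom(X_I, X_I \otimes z)$ is a correspondence over $A_I$, with inner product $\langle f | g \rangle = f^* g$.
When $J$ is the disjoint union of consecutive intervals $K$, $I$, $K'$, we have an isometric embedding
\begin{equation}\label{eq:connecting}
\Hom(X_I, X_I \otimes z) \to \Hom(X_J, X_J \otimes z), \qquad
f \mapsto (\id \otimes \sigma_{X_{K'}}) (\id_{X_K} \otimes f \otimes \id_{X_{K'}}).
\end{equation}
Let $F(z)$ be the completed inductive limit.

\begin{proposition}\label{prop:functor}
The assignment $z \mapsto F(z)$ is a faithful unitary braided tensor functor from $\cZ_b(\cC)$ to $\DHR(A(\cC,X))$.
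\end{proposition}

\begin{proof}
For $|I| \ge n$, boundedness gives morphisms $f_i \colon X_I \to X_I \otimes z$ with $\sum_i f_i f_i^* = \id$.
This identity is preserved by~\eqref{eq:connecting}, so $(f_i)_i$ is a projective basis of $F(z)$.
It is localized in $I$ by the naturality of $\sigma$.
A morphism $t$ of $\cZ(\cC)$ acts by composition with $\id \otimes t$, and this is faithful.

The formula $f \boxtimes g \mapsto (f \otimes \id_{z'}) g$ is compatible with~\eqref{eq:connecting}, preserves inner products, and sends a product of bases to a basis.
It therefore defines a unitary tensor structure $F(z) \boxtimes_A F(z') \to F(z \otimes z')$.
In particular each $F(z)$ is dualizable.

Finally, let $f \colon X_I \to X_I \otimes z$ and $g \colon X_{I'} \to X_{I'} \otimes z'$, where $I'$ is adjacent to $I$ on the right.
Then $f \boxtimes g$ and $g \boxtimes f$ are sent to
\[
(\id \otimes \sigma_{X_{I'}} \otimes \id_{z'})(f \otimes g)
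\quad\text{and}\quad
(\id \otimes \sigma_{X_{I'} \otimes z'})(f \otimes g),
\]
where $\sigma$ is the half-braiding of $z$.
These differ by $\sigma_{z'}$, which is the braiding of $\cZ(\cC)$.
\end{proof}

\subsection{Essential surjectivity}

\begin{theorem}\label{thm:bounded-center}
The functor $F \colon \cZ_b(\cC) \to \DHR(A(\cC,X))$ is an equivalence.
\end{theorem}

\begin{proof}
For an interval $I$, the functor $H_I(y) = \Hom(X_I, y)$ is a unitary equivalence from $\cC_{|I|}$ to the category of finite-dimensional right Hilbert $A_I$-modules.
Let $E$ be a DHR bimodule with constant $r$, and let $|I| \ge r$.
By Lemma~\ref{lem:local}, there are a $*$-functor $T_I \colon \cC_{|I|} \to \cC_{|I|}$ and natural unitaries
\[
H_I(T_I y) \simeq H_I(y) \otimes_{A_I} E_I.
\]
We are going to assemble the $T_I$ into a $\cC$-bimodule endofunctor of $\cC$.

Let $J$ be the disjoint union of consecutive intervals $K$, $I$, $K'$, where $K$ and $K'$ may be empty.
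Put $D = A_K \otimes A_I \otimes A_{K'} \subset A_J$.
For $y_1 \in \cC_{|K|}$, $y \in \cC_{|I|}$, and $y_2 \in \cC_{|K'|}$, composition is a unitary
\[
\bigl(H_K(y_1) \otimes H_I(y) \otimes H_{K'}(y_2)\bigr) \otimes_D A_J \to H_J(y_1 \otimes y \otimes y_2).
\]
Since $E_I$ commutes with $A_K$ and $A_{K'}$, Lemma~\ref{lem:local} shows that multiplication is a unitary of $D$-$A_J$-correspondences
\[
(A_K \otimes E_I \otimes A_{K'}) \otimes_D A_J \to E_J.
\]
Combining the two, we obtain natural unitaries
\[
\phi_I^J(y_1,y,y_2) \colon y_1 \otimes T_I(y) \otimes y_2 \to T_J(y_1 \otimes y \otimes y_2).
\]
After applying $H_J$, they are given by
\begin{equation}\label{eq:phi}
\bigl(f_1 \otimes (f \otimes \xi) \otimes f_2\bigr) a \mapsto (f_1 \otimes f \otimes f_2) \otimes \xi a
\qquad (\xi \in E_I,\ a \in A_J).
\end{equation}
For $I \subset J \subset J'$, this formula gives
\begin{equation}\label{eq:transitive}
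\phi_I^{J'}(y_1' \otimes y_1, y, y_2 \otimes y_2')
= \phi_J^{J'}(y_1', y_1 \otimes y \otimes y_2, y_2') \bigl(\id \otimes \phi_I^J(y_1,y,y_2) \otimes \id\bigr).
\end{equation}

The unitaries $\phi_I^J(1,y,1)$ thus identify the $T_I$ coherently with the restrictions of a single functor $T \colon \cC \to \cC$.
Under this identification, \eqref{eq:transitive} with $y_1' = y_2' = 1$ shows that $\phi_I^J(y_1,y,y_2)$ is unchanged when $J$ is enlarged.
With $y_1 = y_2 = 1$, it shows that the same holds when $I$ is enlarged, as long as enough room is left on both sides.
Any two pairs $(I,J)$ can be brought to a common pair by enlarging first $J$ and then $I$.
Hence $\phi = \phi_I^J$ does not depend on the intervals, and~\eqref{eq:transitive} says that $(T,\phi)$ is a bimodule functor.

It follows that $z = T(1)$ has the unitary half-braiding $\sigma_y = \phi(y,1,1)^{-1} \phi(1,1,y)$, and that $\phi(y,1,1)$ identifies $y \otimes z$ with $T(y)$.
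Since $T$ preserves $\cC_r$, the object $z$ is bounded.
Taking $y = X_I$, we get an isomorphism of correspondences $E_I \simeq \Hom(X_I, X_I \otimes z)$.
By~\eqref{eq:phi}, with $f_1$, $f$, $f_2$ identity morphisms, the inclusion $E_I \subset E_J$ becomes~\eqref{eq:connecting}.
Therefore $E \simeq F(z)$.

It remains to prove fullness.
By Lemma~\ref{lem:local}, we have $F(z)_I = \Hom(X_I, X_I \otimes z)$ for long intervals $I$.
A morphism $F(z) \to F(z')$ preserves localized vectors, so it restricts to $A_I$-bimodule maps between these spaces.
Under $H_I$, these are natural transformations $y \otimes z \to y \otimes z'$ on $\cC_{|I|}$.
They are compatible with~\eqref{eq:connecting}, hence form a morphism of bimodule functors.
Such a morphism is of the form $\id_y \otimes t$, with $t \colon z \to z'$ a morphism of $\cZ(\cC)$.
\end{proof}

\section{Categories with filters}\label{sec:filters}

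Let $\Lambda$ be a finite set with at least two elements.
We fix an indecomposable unitary multifusion category $\cF = (\cF_{ij})_{i,j \in \{0\} \sqcup \Lambda}$ with each $\cF_{ii}$ a fusion category, and a fusion subcategory $\cT_c \subset \cF_{cc}$ for each $c \in \Lambda$.
An object of $\cZ(\cF)$ has components $z_i \in \cF_{ii}$.
Let $\cZ(\cF;\cT)$ be the full subcategory defined by the condition that $z_c \in \cT_c$ for all $c \in \Lambda$.

Put $\cE = \Rep(S_3)$.
We choose this category because it has a fiber functor, and because the square of its two-dimensional simple object $V$ contains every simple object.
The goal of this section is the following.

\begin{theorem}\label{thm:filters}
There are a rigid C$^*$-tensor category $\cC$ with a faithful unitary tensor functor to $\cF_{00} \boxtimes \cE$, and an object $X$ as in Section~\ref{sec:categorical}, such that $A(\cC,X)$ is generated by its algebras on three consecutive sites, is regular, and satisfies
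\[
\DHR(A(\cC,X)) \simeq \cZ(\cF;\cT).
\]
\end{theorem}

\subsection{Words and diagrams}

We consider two kinds of letters.
An object of $\cF_{ij}$ is a letter from $i$ to $j$.
For each $c \in \Lambda$, an object of $\cE$ gives a letter from $c$ to $c$, called a \emph{filter} of \emph{color} $c$.
A \emph{word} is a composable sequence of letters.
A word $u$ has a value $[u] \in \cF \boxtimes \cE$, obtained by multiplying the letters from $\cF$ in the first factor and the filters in the second.

The following morphisms between values are called \emph{elementary}:
\begin{enumerate}
\item morphisms of $\cF$ between words without filters;
\item morphisms of $\cE$ between words consisting of filters of a single color;
\item the canonical identification $[t\,w] \to [w\,t]$ and its inverse, where $w$ is a filter of color $c$ and $t \in \cT_c$.
\end{enumerate}
We refer to the last ones as \emph{crossings}.
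Let $\Hom(u,u')$ be the subspace of $\Hom([u],[u'])$ spanned by composites of elementary morphisms tensored with identities.
These spaces are finite-dimensional, are closed under composition, tensor product, and adjoints, and contain the duality morphisms of the letters.
After adding direct sums and subobjects, we obtain a rigid C$^*$-$2$-category $\cK = (\cK_{ij})_{i,j}$ with simple units.
Evaluation is a faithful tensor functor $\cK \to \cF \boxtimes \cE$, and $\cF$ is a full subcategory of $\cK$.
We put $\cC = \cK_{00}$.

Thus the morphisms of $\cK$ are spanned by planar diagrams.
A filter strand of color $c$ runs through regions labeled by $c$, never meets a filter of another color, and is crossed only by strands labeled in $\cT_c$.
The value of a diagram is the tensor product of two morphisms: the \emph{$\cF$-part}, obtained by erasing the filters, and the \emph{$\cE$-part}, obtained by erasing everything else.

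\begin{definition}
A word $f_0 w_1 f_1 \cdots w_m f_m$ is \emph{standard} if the $f_j$ are simple objects of $\cF$ and the $w_j$ are nontrivial simple filters.
It is \emph{reduced} if moreover $f_j \notin \cT_c$ whenever $w_j$ and $w_{j+1}$ have the same color $c$.
\end{definition}

Every word with $m$ filters is a direct sum of reduced words with at most $m$ filters.
Indeed, decomposing the letters gives standard words.
If one of them is not reduced, a crossing brings two filters of the same color next to each other, and we can multiply them and use induction on $m$.

\subsection{Morphisms between reduced words}

Let $u = f_0 w_1 f_1 \cdots w_m f_m$ and $u' = f_0' w_1 f_1' \cdots w_m f_m'$ be standard words with the same filters, of colors $c_1, \dots, c_m$.
Suppose we are given objects $t_j \in \cT_{c_j}$ and morphisms of $\cF$
\[
\varphi_j \colon t_j \otimes f_j \to f_j' \otimes t_{j+1} \qquad (0 \le j \le m),
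\]
where $t_0$ and $t_{m+1}$ are units.
We obtain a morphism $u \to u'$ by applying $\varphi_0$, moving $t_1$ across $w_1$, applying $\varphi_1$, and so on.
We call it a \emph{ladder}.

\begin{proposition}\label{prop:ladder}
Let $u$ and $u'$ be reduced words.
Then $\Hom(u,u') = 0$ unless they have the same sequence of filters, colors included, up to isomorphism.
In that case $\Hom(u,u')$ is spanned by ladders.
\end{proposition}

\begin{proof}
Take a diagram with nonzero value, drawn in a rectangle with $u$ at the bottom and $u'$ at the top.
Its filter strands and their coupons form a planar graph.
The connected components of this graph give a noncrossing partition of the filter endpoints, and each block has a single color.

No block is a singleton, since the $\cE$-part would then involve a morphism between the unit and a nontrivial simple object.

Next, no block contains two consecutive endpoints of the same side.
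Suppose that $w_j$ and $w_{j+1}$ lie in the same component, of color $c$, and join them by a simple path in that component.
This path and the boundary segment containing $f_j$ enclose a disc.
The strands that cross the path are labeled in $\cT_c$.
So the portion of the $\cF$-part inside the disc is a morphism between $f_j$ and an object of $\cT_c$.
It vanishes, because $f_j$ is simple and does not belong to $\cT_c$.

In fact, no block contains two endpoints of the same side at all.
Otherwise choose such a pair at minimal distance.
The two endpoints are not consecutive, so there is an endpoint between them.
By minimality it lies in a different block, which is then trapped between the pair.
That block has at least two elements, all on the same side, and this contradicts minimality.

Hence every block has exactly one endpoint at the bottom and one at the top.
The blocks match the filters of $u$ with those of $u'$ in order, preserving colors.
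The $\cE$-part is nonzero, so matched filters are isomorphic, and once they are identified the $\cE$-part is a scalar.
Now cut the $\cF$-part along a path from bottom to top in each of these components.
The strands crossing the $j$-th path multiply to an object $t_j \in \cT_{c_j}$, and the pieces between the paths are morphisms $\varphi_j$ as above.
The diagram therefore has the same value as a multiple of a ladder.
\end{proof}

Each simple object $s$ of $\cK$ occurs in some reduced word.
By Proposition~\ref{prop:ladder}, the number of filters of that word depends only on $s$.
We call it the \emph{length} $\ell(s)$.
The simple objects of length $0$ are those of $\cF$.

Let $M_c$ be the sum of all simple objects of $\cF_{0c}$, and let $W_c$ be the sum of all simple filters of color $c$, including the unit.
Our generator is
\[
X = \bigoplus_{c \in \Lambda} M_c \otimes W_c \otimes \bar{M}_c \in \cC.
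\]
By Frobenius reciprocity, $\bar{M}_c \otimes M_{c'}$ contains every simple object of $\cF_{cc'}$, and $M_c \otimes \bar{M}_c$ contains every simple object of $\cF_{00}$.
Thus $X$ contains the unit, and every standard word from $0$ to $0$ with $n \ge 1$ filters embeds in $X^{\otimes n}$.
It follows that $X$ satisfies the assumptions of Section~\ref{sec:categorical}, and that
\begin{equation}\label{eq:support}
\text{a simple object $s$ of $\cC$ lies in $\cC_n$ if and only if $\ell(s) \le n$} \qquad (n \ge 1).
\end{equation}

\subsection{The covering property}

\begin{proposition}\label{prop:covering}
The algebra $\End(X^{\otimes n})$ is generated by the algebras of at most three consecutive sites.
\end{proposition}

\begin{proof}
Let $G_n$ be the subalgebra they generate.
We use induction on $n$, the cases $n \le 3$ being trivial.

Let $q \in \End(X \otimes X)$ be the projection onto the summand where both filters are nontrivial and where, if they have the same color $c$, the factor $\bar{M}_c \otimes M_c$ is replaced by its largest subobject with no summand in $\cT_c$.
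Write $q_j$ for the copy of $q$ on the sites $j$ and $j+1$.
The $q_j$ commute, and $p = q_1 \cdots q_{n-1}$ projects onto a direct sum of reduced words with $n$ filters.

Let $e_j$ be the projection $\iota \iota^*$ at site $j$, and let $\mathcal{I}$ be the two-sided ideal of $G_n$ generated by $e_n$.
The partial isometry $(\id_X \otimes \iota)(\iota^* \otimes \id_X)$ on two sites shows that $e_j$ and $e_{j+1}$ are equivalent in $G_n$, so all the $e_j$ lie in $\mathcal{I}$.
The range of $1 - q$ belongs to $\cC_1$ by~\eqref{eq:support}.
Thus $1 - q$ is a sum of morphisms that factor through $X$, and $1 - q_j$ lies in the ideal generated by $e_{j+1}$ in the algebra of the sites $j$ and $j+1$.
We conclude that $1 - p \in \mathcal{I}$.

This has two consequences.
First, the range of $1 - p$ lies in $\cC_{n-1}$, while all simple summands of the range of $p$ have length $n$.
Hence $p$ is central in $\End(X^{\otimes n})$.
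Second, we have $e_n \End(X^{\otimes n}) e_n = \End(X^{\otimes (n-1)}) \otimes \iota\iota^*$, which is contained in $G_n$ by induction.
Hence $(1-p) \End(X^{\otimes n}) (1-p) \subset G_n$.

It remains to treat $p \End(X^{\otimes n}) p$.
Decompose the range of $p$ into reduced words, by decomposing the objects $M_c$, $\bar{M}_c \otimes M_{c'}$, $\bar{M}_c$, and $W_c$ into simple summands.
By Proposition~\ref{prop:ladder}, it is enough to show that each ladder between two of these words belongs to $G_n$.
Decompose each $t_j \otimes f_j$ into simple objects $g_j$ for $1 \le j < n$, and put $g_0 = f_0$ and $g_n = f_n'$.
The ladder becomes a sum of composites of $n$ steps, where the $j$-th step is a morphism
\[
g_{j-1}\, w_j\, f_j \to f_{j-1}'\, w_j\, g_j
\]
tensored with identities.
The intermediate words are standard, so they embed in $X^{\otimes n}$ letter by letter.
After these embeddings, the $j$-th step can be implemented by an operator on the sites $j-1$, $j$, and $j+1$.
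The composite therefore lies in $G_n$.
\end{proof}

\subsection{The bounded center}

\begin{proposition}\label{prop:confinement}
There is a unitary braided equivalence $\cZ_b(\cC) \simeq \cZ(\cF;\cT)$.
\end{proposition}

\begin{proof}
Let us first show that an object $z$ of $\cZ(\cC)$ is bounded if and only if its underlying object lies in $\cF_{00}$.
The condition is sufficient by~\eqref{eq:support}.
Conversely, suppose that $z$ has a simple summand $s$ of length $m \ge 1$.
Embed $s$ in a reduced word $u$, and let $c$ be the color of the last filter of $u$.
Since $|\Lambda| \ge 2$, for every $n \ge 1$ there is a reduced word $u'$ from $0$ to $0$ with $n$ filters, the first of which is not of color $c$.
Then $u \otimes u'$ is a direct sum of reduced words with $m+n$ filters.
So $u'$ lies in $\cC_n$ while $s \otimes u'$ does not, and $z$ is not bounded.

Each $\cK_{cc}$ is the category of bimodules over the Q-system $M_c \otimes \bar{M}_c$ in $\cC$.
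By the Morita invariance of the center~\cite{Sch}, taking the component at $0$ is a braided equivalence $\cZ(\cK) \to \cZ(\cC)$.
For $z \in \cZ(\cK)$, the component $z_c$ is a summand of $z_c \otimes \bar{M}_c \otimes M_c \simeq \bar{M}_c \otimes z_0 \otimes M_c$.
Thus $\cZ_b(\cC)$ is equivalent to the category of objects of $\cZ(\cK)$ with all components in $\cF$.
Restricting the half-braiding gives a braided functor from this category to $\cZ(\cF)$.

Let $z$ be such an object, and let $w$ be a nontrivial simple filter of color $c$.
For simple objects $f, f' \in \cF_{cc}$, Proposition~\ref{prop:ladder} says that every morphism $f\,w \to w\,f'$ is a crossing composed with a morphism $f \to f'$ that factors through $\cT_c$.
Since $\sigma_w \colon z_c \otimes w \to w \otimes z_c$ is invertible, we conclude that $z_c \in \cT_c$.
Moreover, $\sigma_w$ is the crossing composed with $\gamma_w \otimes \id_w$, for some automorphism $\gamma_w$ of $z_c$.
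Multiplicativity and naturality of $\sigma$ give $\gamma_w = \gamma_V^2$ whenever $w$ occurs in $V \otimes V$.
Taking $w = V$ shows that $\gamma_V = \id$, and hence $\gamma_w = \id$ for all $w$.

So the restriction functor takes values in $\cZ(\cF;\cT)$, and the half-braiding with a filter is always the crossing.
Crossings are natural in $\cT_c$, which makes the functor fully faithful.

Finally, let $z \in \cZ(\cF;\cT)$.
Extend its half-braiding to all words by using the crossing for each filter.
Its value is the half-braiding of $z \boxtimes 1$ in $\cF \boxtimes \cE$.
As evaluation is faithful, the extension is natural for all morphisms of $\cK$.
This proves essential surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filters}]
Regularity and local generation follow from Propositions~\ref{prop:Haag} and~\ref{prop:covering}.
The DHR category is given by Theorem~\ref{thm:bounded-center} and Proposition~\ref{prop:confinement}.
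\end{proof}

\section{Realization of modular categories}\label{sec:realization}

\subsection{Centralizers of \'etale algebras}

\begin{proof}[Proof of Theorem~\ref{thm:centralizer}]
Put $\cZ = \cZ(\cF_0)$ and $\Lambda = \{1, \dots, k\}$.
Repeating an algebra if necessary, we may assume $k \ge 2$.
By (E1) and (E2), each $Q_c$ is contained in a Lagrangian algebra $L_c$ of $\cZ$.
Let $\cM_c$ be the module category attached to $L_c$ by (E3).
The module endofunctors of $\cF_0 \oplus \bigoplus_c \cM_c$ form an indecomposable unitary multifusion category $\cF$.
With the appropriate order of composition we have $\cF_{00} = \cF_0$, $\cF_{cc} \simeq \cZ_{L_c}$, and $\cZ(\cF) \simeq \cZ$, and the component $z_c$ of $z \in \cZ$ is the free module $z \otimes L_c$.

Let $\cT_c \subset \cZ_{L_c}$ consist of the $L_c$-modules that are local as $Q_c$-modules.
It contains $L_c$, and is closed under direct sums and subobjects.
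It is closed under tensor products, because $M \otimes_{L_c} N$ is a quotient of $M \otimes_{Q_c} N$.
Thus $\cT_c$ is a fusion subcategory.

We claim that $z \otimes L_c \in \cT_c$ if and only if $z$ centralizes $Q_c$.
If $z$ centralizes $Q_c$, locality of $z \otimes L_c$ follows from the commutativity of $L_c$.
Conversely, compose the locality equation on $z \otimes L_c \otimes Q_c$ with the unit of $L_c$.
The result says that the monodromy of $z$ and $Q_c$, followed by the inclusion $z \otimes Q_c \to z \otimes L_c$, is equal to that inclusion.
So the monodromy is the identity.

Therefore $\cZ(\cF;\cT)$ is the centralizer of the $Q_c$, and Theorem~\ref{thm:filters} applies.
\end{proof}

\subsection{Categories generated by \'etale algebras}

For a unitary modular category $\cD$, let $\cS(\cD)$ be the centralizer of all the connected \'etale algebras of $\cD$.
It is already the centralizer of finitely many of them.
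Our task is to make $\cS(\cD)$ small within a given Witt class.

\begin{lemma}\label{lem:stack}
Let $\cB$ be a unitary modular category and $k \ge 1$.
Choose $N$ such that the twists of the invertible objects of $\cB$ are $N$-th roots of unity, and put
\[
\cD_k = (\cB^\rev)^{\boxtimes (k+1)} \boxtimes \cB \boxtimes \cZ(\Vect_{\bZ/N}).
\]
Then $\cS(\cD_k)$ is pointed and symmetric.
Each of its simple objects has twist $\theta_g^{-k}$, for some invertible object $g$ of $\cB$ that centralizes all invertible objects of $\cB$.
\end{lemma}

\begin{proof}
Let $s = x_0 \boxtimes \dots \boxtimes x_k \boxtimes g \boxtimes h$ be a simple object of $\cS(\cD_k)$.
For each $i$, the canonical algebra $\bigoplus_b \bar{b} \boxtimes b$, placed in the $i$-th copy of $\cB^\rev$ and in $\cB$, is connected and \'etale.
So $x_i \boxtimes g$ centralizes $\bar{b} \boxtimes b$ for every simple object $b$.
A tensor product of two morphisms is the identity only if both are scalars.
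Hence $x_i$ and $g$ have scalar monodromy with every simple object.
Then $x_i \otimes \bar{x}_i$ and $g \otimes \bar{g}$ are transparent, and nondegeneracy shows that $x_i$ and $g$ are invertible.
Comparing the scalars, we see that $x_i \otimes g$ is transparent in $\cB$, so $x_i \simeq \bar{g}$.
In particular $s$ is invertible.

An invertible object of twist $1$ generates a pointed Tannakian subcategory, and so is a summand of a connected \'etale algebra.
We claim that such objects generate the group of invertible objects of $\cD_k$.
The standard generators $e$ and $m$ of $\cZ(\Vect_{\bZ/N})$ have twist $1$, and $e \otimes m^{a}$ has twist $\exp(2 \pi i a/N)$.
For any invertible object $y$ of the other factors, we can therefore choose $a$ so that $y \boxtimes (e \otimes m^a)$ has twist $1$.
This proves the claim.

It follows that $s$ centralizes every invertible object of $\cD_k$.
Thus $\cS(\cD_k)$ is symmetric, $h$ is trivial, and $g$ centralizes the invertible objects of $\cB$.
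The twist of $s$ is $\theta_g^{-(k+1)} \theta_g = \theta_g^{-k}$.
\end{proof}

Note that an object $g$ as in the lemma centralizes itself, so $\theta_g = \pm 1$.

\begin{lemma}\label{lem:condense}
Suppose that $\cS(\cD)$ is pointed and symmetric.
Then there is a unitary modular category $\cD'$, Witt equivalent to $\cD$, such that $\cS(\cD')$ is $\Vect$ or $\sVect$.
If $\cS(\cD)$ contains no fermion, then $\cS(\cD') = \Vect$.
\end{lemma}

\begin{proof}
The simple objects of $\cS(\cD)$ of twist $1$ form a subgroup of index at most $2$.
They span a Tannakian subcategory $\Rep(G)$.
Let $R$ be its regular algebra, and put $\cD' = \cD_R^0$.
This is the de-equivariantization of the centralizer of $\Rep(G)$, see~\cite[Section~4]{DGNO}.
Thus the functor $\Phi(x) = x \otimes R$ on that centralizer is braided, faithful, and dominant.
For simple $x$, the simple summands of $\Phi(x)$ form one orbit under an action of $G$ by braided autoequivalences.

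Let $y$ be a simple object of $\cS(\cD')$, and choose a simple $x$ such that $y$ occurs in $\Phi(x)$.
Since $\cS(\cD')$ is invariant under braided autoequivalences, it contains $\Phi(x)$.
Let $Q$ be a connected \'etale algebra of $\cD$.
It centralizes $\Rep(G)$, and $\Phi(Q)$ is an \'etale algebra, hence a direct sum of connected ones.
So $\Phi(x)$ centralizes $\Phi(Q)$, and by faithfulness $x$ centralizes $Q$.

We have shown that $x \in \cS(\cD)$, and therefore $y = \Phi(x)$.
The functor $\Phi$ sends the simple objects of $\cS(\cD)$ of twist $1$ to the unit, and all the others to a single fermion.
\end{proof}

Let $\cW_0$ be the set of Witt classes that contain a unitary modular category $\cD$ with $\cS(\cD) = \Vect$.
This is a subgroup of the Witt group, since
\[
\cS(\cD \boxtimes \cD') \subset \cS(\cD) \boxtimes \cS(\cD'), \qquad \cS(\cD^\rev) = \cS(\cD)^\rev.
\]

\begin{proposition}\label{prop:W0}
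The group $\cW_0$ contains the classes of the three families in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The class of $\cD_k$ is $-k[\cB]$.
By Lemma~\ref{lem:stack}, $\cS(\cD_1)$ has no fermion if $\cB$ belongs to the first family, and $\cS(\cD_2)$ has no fermion for any $\cB$.
Lemma~\ref{lem:condense} now gives the claim for the first two families.

For the third, we use the holomorphic vertex operator algebra of central charge $24$ whose affine structure is $E_{6,4} A_{2,1} B_{2,1}$.
It appears in Schellekens' list, and is constructed in~\cite{EMS}.
By~\cite{HKL}, it defines a Lagrangian algebra in
\[
\cC(\mathfrak{e}_6,4) \boxtimes \cC(\mathfrak{sl}_3,1) \boxtimes \cC(\mathfrak{so}_5,1),
\]
where $\cC(\mathfrak{g},k)$ is the unitary modular category of the affine algebra at level $k$~\cite{Fin,Wen}.
The group of invertible objects of each of the first two factors has order $3$~\cite{Fuc}, so they have no fermions.
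Their classes lie in $\cW_0$, and hence so does that of $\cC(\mathfrak{so}_5,1)$.
The latter is an Ising category.
Its class generates a cyclic group of order $16$ that contains the classes of all unitary Ising categories~\cite[Section~6.4]{DMNO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:stack} and~\ref{lem:condense} with $k = 1$, there is a unitary modular category $\cD$ of class $-[\cB]$ such that $\cS(\cD)$ is $\Vect$ or $\sVect$.
If $[\cB] \in \cW_0$, we can take $\cS(\cD) = \Vect$.
By (E2), we have $\cB \boxtimes \cD \simeq \cZ(\cF_0)$ for a unitary fusion category $\cF_0$.
Choose connected \'etale algebras $Q_1, \dots, Q_r$ of $\cD$ whose centralizer is $\cS(\cD)$.
The centralizer of the algebras $1 \boxtimes Q_c$ in $\cB \boxtimes \cD$ is $\cB \boxtimes \cS(\cD)$.
Now apply Theorem~\ref{thm:centralizer} and Proposition~\ref{prop:W0}.
\end{proof}

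\subsection{Examples}

\begin{example}
Let $\cB$ be the Fibonacci category.
It has no nontrivial invertible objects, so we can take $\cF_0 = \cB \boxtimes \cB$ and two colors, one for each of the canonical algebras in $\cB^\rev \boxtimes \cB \boxtimes \cB^\rev$.
The resulting regular chain has exactly two irreducible DHR bimodules, and its DHR category is modular but is not a Drinfeld center.
In particular, it is not isomorphic with bounded spread to any fusion spin chain, by~\cite[Theorems~B and~C]{Jon}.
It also shows that the conclusion of~\cite[Theorem~1.1(3)]{HJJY} fails without the additional hypotheses made there, even if the DHR category is assumed to be modular.
\end{example}

Chirality also occurs without leaving ordinary spin systems.

\begin{corollary}\label{cor:qudit}
Let $\cB$ be a pointed unitary modular category with an odd number of simple objects, for example $\cC(\mathfrak{sl}_3,1)$.
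There are a finite-dimensional Hilbert space $H$ and a $*$-subalgebra of $\End(H^{\otimes 3})$ whose translates generate a regular subnet of $\bigotimes_{\bZ} \End(H)$ with DHR category $\cB$.
\end{corollary}

\begin{proof}
Let $G$ be the group of simple objects of $\cB$.
Since $|G|$ is odd, the underlying fusion category of $\cB$ is $\Vect_G$, and $\cZ(\Vect_G) \simeq \cB \boxtimes \cB^\rev$.
Take $N$ as in Lemma~\ref{lem:stack}, and put $\cD = \cB^\rev \boxtimes \cZ(\Vect_{\bZ/N})$.
As in the proof of that lemma, $\cD$ is generated by invertible objects of twist $1$, so $\cS(\cD) = \Vect$.
We can thus apply Theorem~\ref{thm:centralizer} with $\cF_0 = \Vect_{G \times \bZ/N}$.

The category $\cC$ of Theorem~\ref{thm:filters} maps faithfully to $\cF_0 \boxtimes \Rep(S_3)$, which has a unitary fiber functor.
Let $H$ be the image of $X$.
We obtain compatible embeddings $A_I \subset \End(H^{\otimes |I|})$, and Proposition~\ref{prop:covering} gives the statement about generators.
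\end{proof}

\begin{remark}
The quasi-local algebra of each of our chains has trivial center, but it is not simple.
Indeed, in the proof of Proposition~\ref{prop:covering}, the nonzero central projection $p$ annihilates every $e_j$, for each $n$.
So the closed ideal generated by $\iota\iota^*$ at one site does not contain the unit.
It would be interesting to know whether simplicity, together with regularity and translation invariance, restores Witt triviality.

By Proposition~\ref{prop:W0}, the quotient of the group of unitary Witt classes by $\cW_0$ has exponent at most $2$.
The extra fermion in Theorem~\ref{thm:main} could always be removed if this quotient were trivial.
We do not know whether that is the case.
\end{remark}

\begin{thebibliography}{DGNO10}

\bibitem[BS09]{BS} F.~A. Bais and J.~K. Slingerland, \emph{Condensate-induced transitions between topologically ordered phases}, Phys. Rev. B \textbf{79} (2009), 045316.

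\bibitem[BJ97]{BJ} D.~Bisch and V.~Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. \textbf{128} (1997), 89--157.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem[DGNO10]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem[EMS20]{EMS} J.~van Ekeren, S.~M\"oller, and N.~R. Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. \textbf{759} (2020), 61--99.

\bibitem[EJ25]{EJ} D.~E. Evans and C.~Jones, \emph{An operator algebraic approach to fusion category symmetry on the lattice} (2025), arXiv:2507.05185.

\bibitem[Fin96]{Fin} M.~Finkelberg, \emph{An equivalence of fusion categories}, Geom. Funct. Anal. \textbf{6} (1996), 249--267; erratum, \textbf{23} (2013), 810--811.

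\bibitem[Fuc91]{Fuc} J.~Fuchs, \emph{Simple WZW currents}, Comm. Math. Phys. \textbf{136} (1991), 345--356.

\bibitem[Gal14]{Gal} C.~Galindo, \emph{On braided and ribbon unitary fusion categories}, Canad. Math. Bull. \textbf{57} (2014), 506--510.

\bibitem[GYZ24]{GYZ} L.~Giorgetti, W.~Yuan, and X.~Zhao, \emph{Separable algebras in multitensor C$^*$-categories are unitarizable}, AIMS Math. \textbf{9} (2024), 11320--11334.

\bibitem[Haa22]{Haa} J.~Haah, \emph{Invertible subalgebras} (2022), arXiv:2211.02086.

\bibitem[HJJY25]{HJJY} L.~Hataishi, D.~Jaklitsch, C.~Jones, and M.~Yamashita, \emph{On the structure of DHR bimodules of abstract spin chains} (2025), arXiv:2504.06094.

\bibitem[HKL15]{HKL} Y.-Z. Huang, A.~Kirillov, Jr., and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. \textbf{337} (2015), 1143--1159.

\bibitem[Jon23]{Jon} C.~Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata} (2023), arXiv:2304.00068.

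\bibitem[JNPW23]{JNPW} C.~Jones, P.~Naaijkens, D.~Penneys, and D.~Wallick, \emph{Local topological order and boundary algebras} (2023), arXiv:2307.12552.

\bibitem[JY26]{JY} C.~Jones and X.~Yang, \emph{On the structure of categorical duality operators} (2026), arXiv:2603.09949.

\bibitem[KLM01]{KLM} Y.~Kawahigashi, R.~Longo, and M.~M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. \textbf{219} (2001), 631--669.

\bibitem[LR97]{LR} R.~Longo and J.~E. Roberts, \emph{A theory of dimension}, K-Theory \textbf{11} (1997), 103--159.

\bibitem[Reu23]{Reu} D.~Reutter, \emph{Uniqueness of unitary structure for unitarizable fusion categories}, Comm. Math. Phys. \textbf{397} (2023), 37--52.

\bibitem[Sch01]{Sch} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra \textbf{158} (2001), 325--346.

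\bibitem[Wen98]{Wen} H.~Wenzl, \emph{C$^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. \textbf{11} (1998), 261--282.

\end{thebibliography}

\end{document}
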